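\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\seq}[1]{[\![#1]\!]}
\newcommand{\les}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\pr}{\partial}
\newcommand{\po}{\partial_\omega}
\newcommand{\nabb}{\mbox{$\nabla\mkern-13mu/$\,}}
\newcommand{\divb}{\mbox{$\mathrm{div}\mkern-13mu/$\,}}
\newcommand{\curlb}{\mbox{$\mathrm{curl}\mkern-13mu/$\,}}
\renewcommand{\gg}{{\bf g}}
\newcommand{\rr}{{\bf R}}
\newcommand{\dd}{{\bf D}}
\newcommand{\lb}{\underline{L}}
\newcommand{\chb}{\underline{\chi}}
\newcommand{\zb}{\underline{\zeta}}
\newcommand{\xib}{\underline{\xi}}
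\newcommand{\bb}{\underline{\beta}}
\newcommand{\ab}{\underline{\alpha}}
\newcommand{\trc}{\mathrm{tr}\chi}
\newcommand{\hch}{\widehat{\chi}}
\newcommand{\hchb}{\widehat{\underline{\chi}}}
\newcommand{\ptu}{P_{t,u}}
\newcommand{\pou}{P_{0,u}}
\newcommand{\Hu}{\mathcal{H}_u}
\newcommand{\no}{\mathcal{N}_1}
\newcommand{\II}{\mathcal{I}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\YY}{\mathcal{Y}}

\begin{document}

\begin{center}
\Large{\bf Parametrix for wave equations on a rough background: one more derivative for the phase}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} Let $u(t,x,\omega)$ be the phase of the plane wave parametrix on an Einstein vacuum space-time whose curvature is controlled only in $L^2$. We strengthen Szeftel's regularity theorems for $u$, under the same assumptions. All third derivatives of $u$ are bounded in $L^2$ on each time slice, up to one scalar which is transported unchanged from $t=0$. Thus the eikonal equation propagates $H^3$ regularity, which is the best possible. We also obtain a second tangential derivative of $\square_{\gg}u$ in $L^1_{loc}$, an $L^1_{loc}$ bound for $\po^2\chi$, and a third derivative with respect to $\omega$ of the normal $N$.

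\section{Introduction}

Let $(\mathcal M,\gg)$ be a four dimensional Lorentzian manifold solving the Einstein vacuum equations
\be
\rr_{\alpha\beta}=0,
\ee
foliated by maximal hypersurfaces $\Sigma_t$ with second fundamental form $k$. The reference result on the Cauchy problem at low regularity is the bounded $L^2$ curvature theorem of Klainerman, Rodnianski and Szeftel.

\begin{theorem}[\cite{KRS}]
Suppose that $\mathcal M$ is asymptotically flat, that the volume radius of $\Sigma_0$ at scales $\le1$ is at least $\frac12$, and that the curvature of $\Sigma_0$, $k$ and $\nabla k$ have norm at most $\ep$ in $L^2(\Sigma_0)$. If $\ep$ is small enough, then $\rr$, $k$ and $\nabla k$ are $O(\ep)$ in $L^2(\Sigma_t)$ for $0\le t\le1$.
\end{theorem}

In its proof, solutions of $\square_{\gg}\phi=0$ are represented by means of the parametrix
\be
Sf(t,x)=\int_{\mathbb S^2}\int_0^\infty e^{i\lambda u(t,x,\omega)}f(\lambda\omega)\lambda^2d\lambda\, d\omega,
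\qquad \gg^{\alpha\beta}\pr_\alpha u\,\pr_\beta u=0 .
\ee
The phase $u$ is constructed on $\Sigma_0$ in \cite{I} (step {\bf C1}) and estimated on $\mathcal M$ in \cite{III} (step {\bf C3}). The error term, whose symbol is $\square_{\gg}u$, is treated in \cite{IV}. This paper concerns step {\bf C3}.

In the notation of section \ref{sec:main}, Theorems 2.18--2.23 of \cite{III} bound $\trc$ in $L^\infty$, one derivative of $\trc$ in $L^2$, and most third derivatives of $u$ in $L^2$. Other quantities are controlled there only one frequency at a time. With $P_j$ the geometric Littlewood-Paley projections of \cite{LP} and $\norm{\mu}_{L^2(\mathbb R)}\le1$,
\be\label{old}
\begin{aligned}
\norm{P_j\nabb_{\lb}\zeta}_{L^2(\Hu)}&\les\ep+2^{-j/2}\ep\mu(u),\\
\norm{P_j\lb\lb b}_{L^2(\ptu)}&\les2^j\ep+2^{j/2}\ep\mu(u),\\
\norm{P_j\Pi\po^2\chi}_{L^2(\ptu)}&\les2^j\ep .
\end{aligned}
\ee
The end of section 2.7 of \cite{III} also records that the estimates could not be carried beyond two derivatives in $\omega$. Without any additional assumption, we obtain:
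\begin{itemize}
\item $\nabb_{\lb}\zeta\in L^\infty_tL^2(\Sigma_t)$, which removes the logarithmic divergence in the first line of \eqref{old};
\item $\lb\lb b\in L^\infty_tL^2(\Sigma_t)$ modulo its transported initial value, which gains a full derivative on the term $2^j\ep$ in the second line;
\item $\nabb^2\trc\in L^1_{loc}$, one derivative more than in \cite{III};
\item $\Pi\po^2\chi\in L^\infty_tL^1_{loc}$ and $\po^3N\in L^\infty_tL^1_{loc}$.
\end{itemize}

The control of null hypersurfaces by the $L^2$ curvature flux is due to Klainerman and Rodnianski \cite{FLUX}, \cite{LP}, \cite{STT}. It was extended to other foliations and geometries in \cite{Wang}, \cite{AS}, \cite{CG} and \cite{III}. To our knowledge, the best regularity for $\trc$ in these works is $B^1_{2,1}$ on the leaves, and \eqref{old} has not been improved. We use the results of \cite{III} as our starting point, and we borrow several ideas.

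Writing curvature components as derivatives along the null generators, by means of the Bianchi identities, goes back to \cite{FLUX}. We do this with antiderivatives along the generators, and include the equation for $\ab$. Lemma \ref{lem:bil} is a non sharp variant of the bilinear trace estimate of \cite{STT}. The introduction of \cite{STT} notes that the flat sharp trace theorem follows from an integration by parts and the embedding $W^{2,1}(\mathbb R^2)\subset L^\infty$. On a curved background, $\hch$ depends on $\trc$ through a singular integral, which is unbounded on $L^1$. We overcome this by closing the estimate in the sum of an $L^2$ Sobolev space and a Hardy-Sobolev space. The gain is in the spirit of compensated compactness \cite{CLMS}. The use of parallel frames to reduce to Euclidean Littlewood-Paley theory is due to Shao \cite{Shao}.

Section \ref{sec:main} contains the statements, and section \ref{sec:calc} some calculus inequalities. The three main theorems are proved in sections \ref{sec:third}, \ref{sec:trc} and \ref{sec:omega}. The estimates needed on $\Sigma_0$ are derived in the appendix.

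\section{Main results}\label{sec:main}

\subsection{Geometry of the foliations}

We follow the notation of \cite{III} and work on $0\le t\le1$. Let $T$ be the future unit normal to $\Sigma_t$, $n=T(t)^{-1}$ the lapse, $\Hu$ the level sets of $u$, and $\ptu=\Sigma_t\cap\Hu$. Set
$$L'=-\dd u,\qquad b^{-1}=T(u)=|\nabla u|,\qquad N=-b\nabla u,\qquad L=bL'=T+N,\qquad\lb=T-N.$$
We write $\gamma$, $\nabb$ and $\theta$ for the metric, the connection and the second fundamental form of $\ptu$ in $\Sigma_t$, $\Pi$ for the projection onto $\ptu$, and $e_A$ for an orthonormal frame of $\ptu$. With $\delta_\pm=k_{NN}\pm N\log n$, the Ricci coefficients are given by
\be\label{ricci}
\begin{aligned}
\dd_AL&=\chi_{AB}e_B-k_{AN}L,&\dd_A\lb&=\chb_{AB}e_B+k_{AN}\lb,\\
\dd_LL&=-\delta_-L,&\dd_L\lb&=2\zb+\delta_-\lb,\\
\dd_{\lb}L&=2\zeta+\delta_+L,&\dd_{\lb}\lb&=2\xib-\delta_+\lb .
\end{aligned}
\ee
They satisfy $\chb=-\chi-2\Pi k$, $\xib_A=k_{AN}+\nabb_A\log n-\zeta_A$, and
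\be\label{lapse}
Lb=-b\delta_-,\qquad\zeta_A=\nabb_A\log b+k_{AN},\qquad\zb_A=\nabb_A\log n-k_{AN}.
\ee
A hat denotes the traceless part, and $\square_{\gg}u=-b^{-1}\trc$. The null components of $\rr$ are $\alpha,\beta,\rho,\sigma,\bb,\ab$.

For each $\omega$ we use normal coordinates on $\mathbb S^2$ centered at $\omega$, and set $x^i=\pr_{\omega_i}u$ for $i=1,2$. Differentiating the eikonal equation gives $L(x^i)=0$. By {\bf (K1)} below, $(t,x)$ are coordinates on $\Hu$. In these coordinates
$$\pr_t=nL=\lambda L',\qquad\mbox{where from now on }\lambda=nb .$$
We write $\pr$ for a derivative in $x$, a dot for $\pr_t$, and $\nabb_t=n\nabb_L$. Mixed norms on $\Hu$ refer to $(t,x)$, and
$$\no(F)=\norm{F}_{L^2(\Hu)}+\norm{\nabb F}_{L^2(\Hu)}+\norm{\nabb_LF}_{L^2(\Hu)}.$$

\subsection{Null structure equations and Bianchi identities}

We use two schematic symbols. The letter $\psi$ stands for any of
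$$\chi,\quad\mathrm{tr}\chb,\quad\zeta,\quad\zb,\quad\xib,\quad k_{AN},\quad k_{NN},\quad\nabb n,\quad Nn,$$
possibly multiplied by powers of $n$ and $b$. Note that $\hchb$ is not in this list. The letter $\QQ$ stands for a sum of products of two factors taken among $\psi$, $\hchb$ and $\lb b$, with bounded coefficients. From \cite[Chapter 7]{CK} and \cite[section 2]{III} we have
\begin{gather}
L'(b^{-1}\trc)=-b^{-2}|\chi|^2,\qquad\nabb_t\zeta=-n\beta+\psi\cdot\psi,\label{transport}\\
\divb\hch=\tfrac12\nabb\trc-\beta+\QQ,\qquad\divb\zeta=\tfrac12\lb\trc-\rho+\QQ,\qquad\curlb\zeta=\sigma+\QQ,\label{hodge}
\end{gather}
the Bianchi identities
\begin{align}
\nabb_L\bb&=-\nabb\rho+{}^*\nabb\sigma+2\hchb\cdot\beta+\psi\cdot\rr,\label{B1}\\
\nabb_L\ab&=-\nabb\widehat\otimes\bb-3(\hchb\rho-{}^*\hchb\sigma)+\psi\cdot\rr,\label{B2}\\
\lb\rho&=-\divb\bb+\psi\cdot\rr,\label{B3}
\end{align}
and, for $\ptu$-tangent tensors $F$, the commutation formula
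\be\label{comm}
\nabb_t\nabb F-\nabb\nabb_tF=-n\chi\cdot\nabb F+(n\,{}^*\beta+\psi\cdot\psi)\cdot F.
\ee
In \eqref{comm}, $\chi$ is contracted with the index of differentiation, and the last term is absent for scalars.

\subsection{Assumptions and known estimates}\label{sec:known}

The assumptions are those of \cite[section 2.6]{III}. For a small $\ep>0$,
\be\label{ass}
\sup_t\norm{\rr}_{L^2(\Sigma_t)}\le\ep,\qquad\sup_{u,\omega}\norm{(\alpha,\beta,\rho,\sigma,\bb)}_{L^2(\Hu)}\le\ep,
\ee
and $u|_{\Sigma_0}$ is the phase constructed in \cite{I}. As in \cite{III}, the estimates are a priori estimates. All objects are smooth, and outside a compact set they are small and decay fast enough for the norms below to be finite. Following \cite{III}, we disregard the modification of the data made in \cite{I} in that exterior region.

We shall use the following results. They hold uniformly in $t$, $u$ and $\omega$.

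\medskip
\noindent{\bf (K1)} (\cite[Proposition 2.8]{I}, \cite[Theorems 2.18 and 2.20, section E.1]{III}.) The generators of $\Hu$ do not focus or cross. The $x^i$ are global coordinates on $\ptu$, and $(u,x)$ are global coordinates on $\Sigma_t$ in which the metric is comparable to the Euclidean one. Moreover
$$\gamma^{il}=b^{-2}\gg(\pr_{\omega_i}N,\pr_{\omega_l}N),\qquad|\gamma^{il}-\delta^{il}|+\norm{\pr\gamma}_{L^2(\ptu)}\les\ep .$$

\noindent{\bf (K2)} (\cite[Theorem 2.18]{III}. For the $L^\infty_xL^2_t$ bounds see its sections 4.6 and 4.7.)
\begin{gather*}
|n-1|+|b-1|+|\nabla n|+|\trc|\les\ep,\qquad\norm{\psi}_{L^\infty_xL^2_t}+\no(\psi)+\no(\hchb)\les\ep,\\
\norm{(\nabb\trc,\lb\trc)}_{L^2_xL^\infty_t}+\norm{\lb b}_{L^4(\ptu)}+\norm{\nabb_{\lb}\zb}_{L^2(\Hu)}\les\ep .
\end{gather*}
The last term is covered by the bounds in \cite{III} for $\nabb_{\lb}k_{AN}$, $\nabla^2n$ and $\nabla Tn$.

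\medskip
\noindent{\bf (K3)} (\cite[section 4.4]{III}.) $\norm{(k,\nabla k,\dd_Tk,\nabla^2n,\nabla Tn)}_{L^2(\Sigma_t)}\les\ep$.

\medskip
\noindent{\bf (K4)} (\cite[sections 3.1, 3.3, 3.4 and 4.3]{III}.) We have $\norm{F}_{L^4(\ptu)}\les\no(F)$ and $\norm{F}_{L^2(\ptu)}\les\norm{\nabb F}_{L^1(\ptu)}+\norm{F}_{L^1(\ptu)}$. Also
$$\norm{\nabb F}_{L^2(\ptu)}\les\norm{\mathfrak DF}_{L^2(\ptu)}+\norm{F}_{L^2(\ptu)},$$
where $\mathfrak D$ is $(\divb,\curlb)$ or $\nabb\widehat\otimes$ on 1-forms, $\divb$ on symmetric traceless 2-tensors, or $(f_1,f_2)\mapsto-\nabb f_1+{}^*\nabb f_2$.

\medskip
\noindent{\bf (K5)} (\cite[Theorems 2.20 and 2.23]{III}.) We have $|\po N|\les1$ and
$$|\po b|+\norm{(\dd\po N,\nabb\po b)}_{L^2(\ptu)}\les\ep .$$
The norms of $\po^2N$ and $\po^2b$ in $L^2$ of any unit disc of $\ptu$ are $\les1$.

\medskip
\noindent{\bf (K6)} (\cite[section 2.5 and Theorems 2.4--2.6]{I}.) On $\Sigma_0$, the phase solves $\trc=1-b$, and
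\begin{gather*}
\norm{(\nabb\nabla b,\nabla\theta,\nabla\po\theta,\nabla\po^2\theta)}_{L^2(\Sigma_0)}+\norm{\nabla b}_{L^4(\pou)}\les\ep,\\
\norm{NNb}_{L^2_uH^{-1/2}(\pou)}+\norm{N\po b}_{L^2(\Sigma_0)}+\norm{\po^2b}_{L^2_uH^{3/2}(\pou)}\les\ep .
\end{gather*}
Moreover $|\po^2N|\les1$, and $|\po^3u|\les1$ on compact sets.

\medskip
By {\bf (K2)} and {\bf (K4)}, $\norm{\QQ}_{L^2(\ptu)}\les\ep^2$. By {\bf (K1)}, the Euclidean trace inequality
\be\label{trace}
\norm{F}_{L^4(\ptu)}\les\norm{\nabla F}_{L^2(\Sigma_t)}
\ee
holds for tensors vanishing at infinity. In particular $\norm{Tn}_{L^4(\ptu)}\les\ep$.

\subsection{Main results}

Below, $I\subset\mathbb R$ is an interval of length 1 and $\Sigma_{t,I}=\Sigma_t\cap\{u\in I\}$. Also, $\DD\subset\mathbb R^2$ is a disc of radius 1, and $\DD_t=\{x\in\DD\}\subset\ptu$. Given a function $f$, we denote by $f^\sharp$ the function which agrees with $f$ on $\Sigma_0$ and is constant along the generators of each $\Hu$. Let
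$$\Theta=b^3\,\dd^3u(\lb,\lb,\lb),$$
and let $(\dd^3u)'$ be the collection of all other components of $\dd^3u$ in the null frame.

The first theorem concerns the third derivatives of $u$ in $(t,x)$.

\begin{theorem}\label{th1}
Under the assumptions of section \ref{sec:known}, for all $0\le t\le1$,
\begin{gather}
\norm{(\dd^3u)'}_{L^2(\Sigma_{t,I})}+\norm{\Theta-\Theta^\sharp}_{L^2(\Sigma_{t,I})}\les\ep,\label{m1}\\
\norm{\nabb_{\lb}\zeta}_{L^2(\Sigma_{t,I})}+\norm{\nabb\lb b}_{L^2(\Sigma_{t,I})}+\norm{b\,\lb\lb b-4(b\,NNb)^\sharp}_{L^2(\Sigma_{t,I})}\les\ep .\label{m2}
\end{gather}
Consequently
\be\label{m3}
\norm{\dd^3u}_{L^2(\Sigma_{t,I})}\les\ep+\norm{NNb}_{L^2(\Sigma_{0,I})},\qquad\norm{\lb\lb b}_{L^2_u(I;H^{-1/2}(\ptu))}\les\ep .
\ee
\end{theorem}

\begin{remark}
By the Ricci identity, $|\dd^3u|$ dominates every null component of $\rr$ except $\ab$. So $\dd^3u$ cannot belong to a better space than these components do, and $L^2$ is optimal in \eqref{m1}.
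\end{remark}

The second theorem concerns the symbol of the error term.

\begin{theorem}\label{th2}
Under the assumptions of section \ref{sec:known},
\be
\int_I\Big(\norm{\nabb^2\trc}_{L^1_x(\DD)L^2_t}+\norm{\nabb^2\square_{\gg}u}_{L^1_x(\DD)L^2_t}+\norm{\pr^2\gamma}_{L^1_x(\DD)L^2_t}\Big)^2du\les\ep^2 .
\ee
\end{theorem}

The third theorem concerns the dependence on $\omega$.

\begin{theorem}\label{th3}
Under the assumptions of section \ref{sec:known},
\be
\int_I\sup_t\norm{\Pi\po^2\chi}_{L^1(\DD_t)}^2\,du\les\ep^2,\qquad\int_I\sup_t\norm{\po^3N}_{L^1(\DD_t)}^2\,du\les1 .
\ee
Only the last constant may depend on the position of $I$ and $\DD$.
\end{theorem}

\begin{remark}
In two dimensions, $W^{2,1}$ is strictly contained in $L^\infty\cap H^1$, and $L^1$ is strictly contained in $B^{-1}_{2,\infty}$, the space which appears in the last line of \eqref{old}. So Theorems \ref{th2} and \ref{th3} give stronger information than \cite{III} on almost every leaf.
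\end{remark}

\begin{remark}
The new bounds are square integrable in $u$, not uniform in $u$. They are added to the conclusions of \cite{III} and do not replace them. They follow from Propositions \ref{prop1}, \ref{prop2} and \ref{prop3}, which hold on each $\Hu$ and do not use {\bf (K6)}. We do not claim that $NNb\in L^2(\Sigma_0)$ for the phase of \cite{I}. For that phase, the unconditional gain for $\lb\lb b$ is the half derivative in \eqref{m3}. We do not improve the estimates of \cite{III} for $\lb\lb\trc$ and $\po^2\zeta$.
\end{remark}

\section{Calculus inequalities on $\Hu$}\label{sec:calc}

\subsection{Integration along the null generators}

For a $\ptu$-tangent tensor $F$, let $\II(F)$ be the solution of $\nabb_t\II(F)=F$ which vanishes at $t=0$. The operator $\II$ commutes with contractions and Hodge duals, and $|\II(F)|\le\int_0^1|F|\,dt$. All area elements are comparable to $dx$.

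\begin{lemma}\label{lem:I}
For every $t$,
\begin{align}
\norm{\II(\psi\cdot F)}_{L^2(\ptu)}&\les\ep\norm{F}_{L^2(\Hu)},\label{I1}\\
\norm{\II(n\beta\cdot F)}_{L^2(\ptu)}&\les\ep\,\no(F),\label{I2}\\
\norm{\nabb\II(F)-\II(\nabb F)}_{L^2(\ptu)}&\les\ep\,\no(\II(F)).\label{I3}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{I1} is the Cauchy-Schwarz inequality in $t$, together with $\norm{\psi}_{L^\infty_xL^2_t}\les\ep$. By \eqref{transport},
$$n\beta\cdot F=-\nabb_t(\zeta\cdot F)+\zeta\cdot\nabb_tF+\psi\cdot\psi\cdot F .$$
On every leaf, $\norm{\psi\cdot F}_{L^2}\le\norm{\psi}_{L^4}\norm{F}_{L^4}\les\ep\no(F)$. This and \eqref{I1} give \eqref{I2}. For \eqref{I3}, apply $\II$ to \eqref{comm} written for $\II(F)$, and use \eqref{I1} and \eqref{I2}.
\end{proof}

The next lemma will handle the coefficient $\hchb$, for which no bound in $L^\infty_xL^2_t$ is available.

\begin{lemma}\label{lem:bil}
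Let $F$ be a $\ptu$-tangent tensor, and $f$ a scalar vanishing at $t=0$. Then
$$\norm{\II(F\dot f)}_{L^2(\ptu)}\les\no(F)\big(\no(f)+\norm{\nabb f}_{L^2(\ptu)}\big).$$
\end{lemma}

\begin{proof}
Let $G=\II(F\dot f)$ and $Z=\nabb G-\nabb f\otimes F$. Then $Z$ vanishes at $t=0$. Apply \eqref{comm} to $G$ and to $f$. The terms containing $\nabb\dot f$ cancel, and
$$\nabb_tZ=-n\chi\cdot Z+\dot f\,\nabb F-\nabb f\otimes\nabb_tF+(n\,{}^*\beta+\psi\cdot\psi)\cdot G .$$
Since $\int_0^1|\chi|\,dt\les\ep$ on each generator, Gronwall's lemma gives
$$\norm{Z}_{L^1(\ptu)}\les\no(F)\no(f)+\ep\norm{G}_{L^2(\Hu)}.$$
We also have $\norm{G}_{L^1(\ptu)}\les\no(F)\no(f)$ and $\norm{F}_{L^2(\ptu)}\les\no(F)$. The embedding $W^{1,1}\subset L^2$ in {\bf (K4)} now yields
$$\norm{G}_{L^2(\ptu)}\les\no(F)\big(\no(f)+\norm{\nabb f}_{L^2(\ptu)}\big)+\ep\norm{G}_{L^2(\Hu)}.$$
Taking the $L^2_t$ norm, we find $\norm{G}_{L^2(\Hu)}\les\no(F)\no(f)$, and the lemma follows.
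\end{proof}

\subsection{Littlewood-Paley theory in the coordinates $x$}

Let $S_j$, $j\ge0$, be the standard smooth Fourier cutoffs to $|\xi|\les2^j$ on $\mathbb R^2$. Set $S_{-1}=0$ and $\Delta_j=S_j-S_{j-1}$. For a separable Hilbert space $E$ and $r\in\{1,2\}$, define
$$\seq{f_j}_{s,r,E}=\Big\|\Big(\sum_{j\ge0}2^{2js}|f_j|_E^2\Big)^{1/2}\Big\|_{L^r(\mathbb R^2)},\qquad\norm{f}_{F^s_r(E)}=\seq{\Delta_jf}_{s,r,E}.$$
Thus $F^s_2(E)=H^s(\mathbb R^2;E)$, and $F^0_1$ is the local Hardy space. We recall three facts.
\begin{itemize}
\item[\bf(F1)] If $s>0$ and $f_j$ has spectrum in $|\xi|\le C2^j$, then $\norm{\sum f_j}_{F^s_r(E)}\les\seq{f_j}_{s,r,E}$.
\item[\bf(F2)] A Fourier multiplier with $|\pr^\nu m(\xi)|\les_\nu(1+|\xi|)^{d-|\nu|}$ maps $F^s_r(E)$ to $F^{s-d}_r(E)$.
\item[\bf(F3)] $F^0_r(E)\subset L^r(\mathbb R^2;E)$.
\end{itemize}
For scalar functions, see \cite[section 2.3.2]{RS} and \cite[sections 2.3.7, 2.3.8 and 2.5.8]{Tr}. The Hilbert valued statements follow by applying the scalar ones to $\sum_l\pm\langle f,\mathbf e_l\rangle$, where $(\mathbf e_l)$ is an orthonormal basis of $E$, and averaging over the signs with the Khintchine-Kahane inequality.

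For any norm in the variable $t$, we have $\norm{S_jf(\cdot,x)}\les M(\norm{f})(x)$, where $M$ is the Hardy-Littlewood maximal function. For a fixed $\phi\in C_c^\infty$, we have the standard commutator bound
\be\label{LPcomm}
\seq{(S_j\phi)\Delta_jf-\Delta_j(\phi f)}_{2,2,E}\les\norm{f}_{F^1_2(E)}.
\ee
Finally, let $\BB$ be a multilinear operator acting in the variable $t$, for each $x$ separately. For smooth compactly supported functions we have the telescoping identity
\be\label{tele}
\BB(f_1,\dots,f_m)=\sum_{j\ge0}\sum_{i=1}^m\BB(S_jf_1,\dots,S_jf_{i-1},\Delta_jf_i,S_{j-1}f_{i+1},\dots,S_{j-1}f_m).
\ee
The term of index $j$ has spectrum in $|\xi|\les2^j$, so {\bf (F1)} applies to this sum.

\section{Estimates for $\dd^3u$}\label{sec:third}

In this section we prove Theorem \ref{th1}. Let $\lb'=b\lb$ and $w=\dd^2u(\lb',\lb')$. For fixed $u$, set
$$\EE=\ep+\norm{\rr}_{L^2(\Hu)}+\norm{\rr}_{L^2(\pou)}+\norm{\nabb w}_{L^2(\pou)},\qquad\EE(t)=\EE+\norm{\rr}_{L^2(\ptu)}.$$
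Note that $\norm{\EE(t)}_{L^2_t}\les\EE$.

\begin{proposition}\label{prop1}
For every $t$ and $u$,
$$\norm{\big((\dd^3u)',\ \Theta-\Theta^\sharp,\ \nabb w,\ \nabb_{\lb}\zeta\big)}_{L^2(\ptu)}\les\EE(t).$$
\end{proposition}

\subsection{Structure equations for $w$}

Let $H=\dd^2u=-\dd L'$. From \eqref{ricci} and \eqref{lapse},
\begin{gather}
H(L,\cdot)=0,\qquad H_{AB}=-b^{-1}\chi_{AB},\qquad H(e_A,\lb')=-2\zeta_A,\label{H}\\
w=2b\delta_+-2\lb b=4(Nb+bk_{NN}),\label{w}\\
\dd_{L'}\lb'=2\zb,\qquad\dd_{\lb'}L'=2\zeta+\tfrac12wL'.\label{LLb}
\end{gather}
Differentiating the eikonal equation twice gives
$$\dd_{L'}H(X,Y)=H(X,e_A)H(e_A,Y)+\rr(L',X,L',Y).$$
We take $X=Y=\lb'$ and use \eqref{H} and \eqref{LLb}. This yields
\be\label{Lw}
L'w=4\rho+4|\zeta|^2-8\zeta\cdot\zb .
\ee
By \eqref{LLb}, $[L',\lb']=2(\zb-\zeta)-\frac12wL'$. We apply $\lb'$ to \eqref{Lw}, write $wL'w=\frac12L'(w^2)$, use \eqref{B3}, and multiply by $\lambda$. We obtain
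\be\label{LLw}
\pr_t\big(\lb'w+\tfrac14w^2\big)=-4nb^2\divb\bb+\psi\cdot\big(\rr,\nabb_{\lb}\zeta,\nabb_{\lb}\zb,\nabb w\big).
\ee

Next, we express $\dd^3u(X,Y,Z)=\dd_XH(Y,Z)$ in the null frame. By \eqref{ricci} and \eqref{H}, the following hold modulo terms of type $\QQ$:
\be\label{comp}
\begin{gathered}
\dd^3u(X,L,Y)=0,\qquad\dd^3u(e_A,e_B,e_C)=-b^{-1}\nabb_A\chi_{BC},\\
\dd^3u(e_A,e_B,\lb')=-2\nabb_A\zeta_B,\qquad\dd^3u(e_A,\lb',\lb')=\nabb_Aw,\\
\dd^3u(\lb',e_A,\lb')=-2b\nabb_{\lb}\zeta_A,\qquad\Theta=\lb'w .
\end{gathered}
\ee
Permuting the arguments of $\dd^3u$ changes it by $O(|\rr|)$. Therefore
\be\label{pointwise}
|(\dd^3u)'|+|\nabb_{\lb}\zeta|\les|\nabb\chi|+|\nabb\zeta|+|\nabb w|+|\rr|+|\QQ| .
\ee

\subsection{Estimates for $\nabb w$ and $\nabb_{\lb}\zeta$}

Consider the pair of scalars $\Phi=(\Phi_1,\Phi_2)=\II(nb\rho,nb\sigma)$. By \eqref{ass}, $\Phi$ is $O(\ep)$ in $L^2(\ptu)$, and $\dot\Phi$ is $O(\ep)$ in $L^2(\Hu)$. By \eqref{lapse}, $\nabb n$, $\nabb b$ and $\dot b$ are of type $\psi$. So \eqref{B1} gives
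$$-\nabb(nb\rho)+{}^*\nabb(nb\sigma)=\nabb_t(b\bb)-2(b\hchb)\cdot n\beta+\psi\cdot\rr .$$
We apply $\II$. We use \eqref{I3} on the left-hand side, and \eqref{I2} with $F=b\hchb$ and \eqref{I1} on the right-hand side. With {\bf (K4)}, this gives
$$\norm{\nabb\Phi}_{L^2(\ptu)}\les\EE(t)+\ep\,\no(\Phi).$$
Taking the $L^2_t$ norm and absorbing the last term, we conclude that
\be\label{Phi}
\no(\Phi)\les\EE,\qquad\norm{\nabb\Phi}_{L^2(\ptu)}\les\EE(t).
\ee

By \eqref{Lw}, $w=w^\sharp+4\Phi_1+\int_0^t\psi\cdot\psi$. We differentiate this identity in the coordinates $x$. Since $\norm{\int_0^t\psi\cdot\nabb\psi}_{L^2_x}\les\ep^2$, we find
$$\norm{\nabb w}_{L^2(\ptu)}\les\EE(t).$$
The Hodge systems \eqref{hodge}, with {\bf (K2)} and {\bf (K4)}, give $\norm{(\nabb\chi,\nabb\zeta)}_{L^2(\ptu)}\les\EE(t)$. By \eqref{pointwise}, the bounds of Proposition \ref{prop1} hold for $(\dd^3u)'$ and $\nabb_{\lb}\zeta$. In particular
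\be\label{onH}
\norm{(\nabb_{\lb}\zeta,\nabb w)}_{L^2(\Hu)}\les\EE .
\ee

\subsection{Estimate for $\Theta$}

Consider the 1-form $\Psi=\II(nb^2\bb)$. Again $\Psi$ is $O(\ep)$ in $L^2(\ptu)$, and $\nabb_t\Psi$ is $O(\ep)$ in $L^2(\Hu)$. By \eqref{B2},
$$\nabb\widehat\otimes(nb^2\bb)=-\nabb_t(b^2\ab)-3b\hchb\,\dot\Phi_1+3b\,{}^*\hchb\,\dot\Phi_2+\psi\cdot\rr .$$
We apply $\II$. By Lemma \ref{lem:bil} and \eqref{Phi}, the two terms containing $\hchb$ contribute $O(\ep\EE(t))$ in $L^2(\ptu)$. The first term on the right contributes the values of $b^2\ab$ on $\ptu$ and $\pou$. With \eqref{I1}, \eqref{I3} and {\bf (K4)}, we obtain
$$\norm{\nabb\Psi}_{L^2(\ptu)}\les\EE(t)+\ep\,\no(\Psi).$$
As before, this implies $\no(\Psi)\les\EE$ and $\norm{\nabb\Psi}_{L^2(\ptu)}\les\EE(t)$.

We now integrate \eqref{LLw}. By \eqref{I1} and \eqref{I3}, $\II(nb^2\divb\bb)$ differs from $\divb\Psi$ by $O(\ep\EE)$ in $L^2(\ptu)$. The remaining terms are $O(\ep\EE)$ by \eqref{I1}, \eqref{onH} and {\bf (K2)}. Finally, $\lb'w+\frac14w^2=\Theta+\QQ$ by \eqref{w} and \eqref{comp}. Hence $\norm{\Theta-\Theta^\sharp}_{L^2(\ptu)}\les\EE(t)$, and Proposition \ref{prop1} is proved.

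\subsection{Proof of Theorem \ref{th1}}

The coarea formula, \eqref{ass} and Lemma \ref{lem:init} give $\int_I\EE(t)^2du\les\ep^2$. So Proposition \ref{prop1} yields \eqref{m1}, and the bounds for $\nabb_{\lb}\zeta$ and $\nabb w$ in $L^2(\Sigma_{t,I})$.

By {\bf (K3)}, all first derivatives of $b\delta_+$ and $bk_{NN}$ are $O(\ep)$ in $L^2(\Sigma_{t,I})$. The first expression for $w$ in \eqref{w} then gives the bound for $\nabb\lb b$. It also shows that $\Theta=-2b\,\lb\lb b$ up to $O(\ep)$ in $L^2(\Sigma_{t,I})$. Writing $\lb=L-2N$, the second expression in \eqref{w} and \eqref{Lw} show that $\Theta=-8b\,NNb$ up to the same error. Now \eqref{m2} and the first part of \eqref{m3} follow from \eqref{m1}.

It remains to bound $b^{-1}(b\,NNb)^\sharp$ in $H^{-1/2}(\ptu)$. For a test function $\varphi(x)$,
$$\int_{\ptu}b^{-1}(b\,NNb)^\sharp\varphi=\int_{\pou}(NNb)\,m\varphi,\qquad m(x)=\frac{b(0,x)\sqrt{\det\gamma(t,x)}}{b(t,x)\sqrt{\det\gamma(0,x)}} .$$
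By {\bf (K1)}, the spaces $H^{1/2}=[L^2,H^1]_{1/2}$ of all leaves are uniformly equivalent to $H^{1/2}(\mathbb R^2)$. The function $m$ is bounded and $\norm{\pr m}_{L^2}\les\ep$, so $m$ is a multiplier of $H^{1/2}(\mathbb R^2)$. We conclude with the bound for $NNb$ in {\bf (K6)}.\qed

\section{Estimates for $\nabb^2\trc$}\label{sec:trc}

In this section we prove Theorem \ref{th2}. Let $h=\frac12b^{-1}\trc$, let $2\DD$ be the disc of radius 2 concentric with $\DD$, and set
$$\Aa=\Aa(u)=\norm{(\pr^2\gamma,\pr^2h,\nabb\zeta)|_{t=0}}_{L^2(2\DD)} .$$
In view of Lemma \ref{lem:init}, Theorem \ref{th2} follows from the next proposition.

\begin{proposition}\label{prop2}
For every $u$, the functions $f=\gamma_{il}$, $\lambda\gamma^{il}$, $h$ and $\trc$ satisfy
$$\norm{\pr^2f}_{L^1_x(\DD)L^2_t}+\norm{\nabb^2f}_{L^1_x(\DD)L^2_t}\les\ep+\Aa .$$
\end{proposition}

We work on $[0,1]\times2\DD$ and write $\tilde f=f-f|_{t=0}$. Fix $\phi,\phi_1\in C_c^\infty(2\DD)$, with $\phi=1$ on $\DD$ and $\phi_1=1$ on the support of $\phi$. Let $E_0=L^2(0,1)$, and let $E_1=\{f\in H^1(0,1):f(0)=0\}$ with norm $\norm{\dot f}_{L^2}$. The estimate will be closed in the sum space
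$$Y=F^2_2(E_0)+F^2_1(E_1).$$

\subsection{Structure equations for a parallel coframe}

Let $\vartheta^A=\vartheta^A_idx^i$ be the orthonormal coframe with $(\vartheta^A_i)=\gamma^{1/2}$ at $t=0$, whose dual frame satisfies $\nabb_te_A=0$. Since $[\pr_t,\pr_i]=0$, we have
\be\label{coframe}
\dot\vartheta^A_i=n\chi_{AB}\vartheta^B_i .
\ee
With $z=x^1+ix^2$, define $p$, $q$, $J$ and $\kappa$ by
$$\vartheta=\vartheta^1+i\vartheta^2=(1+p)\,dz+q\,d\bar z,\qquad J=|1+p|^2-|q|^2,\qquad\kappa=hJ .$$

We say that a scalar $f$ is of type $\GG$, and that a scalar $m$ is of type $\CC$, if respectively
$$\norm{f}_{L^\infty_xL^2_t}+\norm{f}_{H^1([0,1]\times2\DD)}\les\ep,\qquad|m|\les1\ \mbox{ and }\ \norm{\pr m}_{L^2_xL^\infty_t}+\norm{\dot m}_{L^4_xL^2_t}\les\ep .$$
Since $\sup_t|f|^2\les\norm{f}_{L^2_t}\norm{f}_{H^1_t}$, a function of type $\GG$ satisfies $\norm{f}_{L^4_xL^\infty_t}\les\ep$. It follows that the product of a function of type $\CC$ and a function of type $\GG$ is of type $\GG$.

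\begin{lemma}\label{lem:frame}
{\rm(i)} We have $|p|+|q|\les\ep$. The functions $p$, $q$, $b$, $\lambda^{\pm1}$ are of type $\CC$, and $\dot p$, $\dot q$, $\pr b$, $\pr(\lambda^{\pm1})$ are of type $\GG$. Moreover $\norm{(p,q,\kappa)|_{t=0}}_{H^2(2\DD)}\les\ep+\Aa$.

{\rm(ii)} We have
\be\label{sachs}
(1+\bar p)\dot p-\bar q\dot q=\lambda\kappa,\qquad\dot\kappa=\lambda^{-1}\big(|\dot p|^2-|\dot q|^2\big).
\ee

{\rm(iii)} We have
\be\label{CR}
\pr_z\tilde q-\pr_{\bar z}\tilde p=\tilde U+\int_0^tV,\qquad\norm{\phi\tilde U}_{F^1_2(E_0)}+\norm{\phi V}_{F^1_1(E_0)}\les\ep+\Aa .
\ee
\end{lemma}

\begin{proof}
(i) The pointwise bound follows from {\bf (K1)}, \eqref{coframe} and $\int_0^1|\chi|\,dt\les\ep$. Let $\Omega_i=\gamma(\nabb_{\pr_i}e_1,e_2)$ be the connection form. We apply \eqref{comm} to $e_1$ and evaluate on $\pr_i$. The term $\chi\cdot\nabb e_1$ cancels against $\nabb_t\pr_i=n\chi\cdot\pr_i$, and we find
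\be\label{Omega}
\dot\Omega_i=(\pm n\,{}^*\beta+\psi\cdot\psi)_A\,\vartheta^A_i .
\ee
At $t=0$ we have $|\Omega|\les|\pr\gamma|$. Hence $\norm{\Omega}_{L^2_xL^\infty_t}\les\ep$.

The frame components of $\psi$ satisfy $|\pr\psi|\les|\nabb\psi|+|\Omega||\psi|$, so they are of type $\GG$ by {\bf (K2)}. By \eqref{lapse}, {\bf (K2)} and the bound for $Tn$ following \eqref{trace}, $n^{\pm1}$ and $b^{\pm1}$ are of type $\CC$. Differentiating \eqref{coframe} in $x$ and using Gronwall's lemma, we get $\norm{\pr\vartheta}_{L^2_xL^\infty_t}\les\ep$. So the $\vartheta^A_i$ are of type $\CC$. Therefore $\dot\vartheta$, $\pr b$ and $\pr(\lambda^{\pm1})$, which are of the form $\psi\cdot\vartheta$, are of type $\GG$.

At $t=0$, $\gamma-\delta$ and $h$ are $O(\ep)$ in $L^\infty$. The Gagliardo-Nirenberg inequality gives $\norm{(\pr\gamma,\pr h)}_{L^4(2\DD)}^2\les\ep(\ep+\Aa)$. The last claim in (i) follows. So does
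\be\label{init1}
\norm{(\Omega,\zeta_A)|_{t=0}}_{H^1(2\DD)}\les\ep+\Aa .
\ee

(ii) Let $\varsigma=b^{-1}(\hch_{11}+i\hch_{12})$. Then \eqref{coframe} and the first equation in \eqref{transport} become Sachs' optical equations
$$\dot p=\lambda\big(h(1+p)+\varsigma\bar q\big),\qquad\dot q=\lambda\big(hq+\varsigma(1+\bar p)\big),\qquad\dot h=-\lambda(h^2+|\varsigma|^2).$$
The first two give the first identity in \eqref{sachs}. They also give $\dot J=2\lambda hJ$ and $|\dot p|^2-|\dot q|^2=\lambda^2(h^2-|\varsigma|^2)J$. Since $\dot\kappa=\dot hJ+h\dot J=\lambda(h^2-|\varsigma|^2)J$, the second identity follows.

(iii) Let $\Omega'_i=\mp{}^*\zeta_A\vartheta^A_i$, which is of type $\GG$. By \eqref{Omega} and \eqref{transport}, $\pr_t(\Omega-\Omega')$ is a sum of products of two functions of type $\GG$. For such a product, $\norm{\pr\int_0^tf_1f_2}_{L^2_xL^\infty_t}\les\ep^2$. With \eqref{init1}, this yields
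\be\label{Omega2}
\norm{\Omega}_{H^1_xL^2_t}+\norm{\Omega}_{L^2_xL^\infty_t}\les\ep+\Aa .
\ee
Cartan's equation $d\vartheta=\pm i\,\Omega\wedge\vartheta$ on the leaves reads $\pr_zq-\pr_{\bar z}p=c\,(\Omega\wedge\vartheta)_{12}$, for a constant $c$. We set
$$U=c\,(\Omega'\wedge\vartheta)_{12},\qquad V=c\,\pr_t\big((\Omega-\Omega')\wedge\vartheta\big)_{12} .$$
Then the identity in \eqref{CR} holds. The function $U$ is of type $\GG$, and $\norm{U|_{t=0}}_{H^1}\les\ep+\Aa$. This gives the bound for $\tilde U$.

The function $V$ is a sum of products $f_1f_2$, where $f_2$ is of type $\GG$, and $f_1$ is of type $\GG$ or a component of $\Omega$. By \eqref{tele}, {\bf (F1)}, the Cauchy-Schwarz inequality in $x$ and the maximal inequality,
$$\norm{\phi f_1\,\phi_1f_2}_{F^1_1(E_0)}\les\norm{f_1}_{H^1_xL^2_t}\norm{f_2}_{L^2_xL^\infty_t}+\norm{f_1}_{L^2_xL^\infty_t}\norm{f_2}_{H^1_xL^2_t}.$$
By \eqref{Omega2}, the right-hand side is $\les\ep+\Aa$.
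\end{proof}

\subsection{Bilinear estimates}

Let $\YY=\norm{\phi\tilde p}_Y+\norm{\phi\tilde q}_Y$, which is finite by smoothness. Define
$$\BB_1(f,g)=\int_0^tf\dot g,\qquad\BB_2(f,g)=\int_0^t\lambda(s)\Big(\int_0^s\lambda^{-1}\dot f\dot g\Big)ds .$$

\begin{lemma}\label{lem:B}
For $f,g\in\{p,q,\bar p,\bar q\}$,
$$\norm{\phi\BB_1(f,g)}_Y+\norm{\phi\BB_2(f,g)}_{F^2_1(E_1)}\les\ep(\YY+\ep+\Aa).$$
\end{lemma}

\begin{proof}
We multiply $f$, $g$, $\lambda$ and $\lambda^{-1}$ by $\phi_1$, without changing notation. This does not affect $\phi\BB_1$ or $\phi\BB_2$. We expand with \eqref{tele}, taking $\phi$ as the first factor, and write $S$ for $S_j$ or $S_{j-1}$. By Lemma \ref{lem:frame}, uniformly in $x$ and $j$,
\be\label{low}
\norm{(Sf,Sg)}_{L^\infty_t}+\norm{(S\dot f,S\dot g)}_{L^2_t}\les\ep,\qquad|S\phi|+|S(\lambda^{\pm1})|\les1 .
\ee
We split $\phi\tilde f$ according to the definition of $Y$ and use \eqref{LPcomm}. This gives
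\be\label{split}
(S_j\phi)\Delta_j\tilde f=f_j^0+f_j^1,\qquad\seq{f^0_j}_{2,2,E_0}+\seq{f^1_j}_{2,1,E_1}\les\YY+\ep,
\ee
where $f^0_j$ and $f^1_j$ have spectrum in $|\xi|\les2^j$. For each $x$, the left-hand side of the identity and $f^1_j$ belong to $E_1$. So $f_j^0$ belongs to $E_1$ too, and integrating it by parts in $t$ produces no term at $t=0$. The same holds for $g$. By {\bf (F1)}, it suffices to estimate the sequences arising from \eqref{tele}.

\medskip
\noindent{\it Estimate for $\BB_1$.} If $\Delta_j$ falls on $g$, the term equals
$$\Big(Sf\,g_j^0-\int_0^tS\dot f\,g_j^0\Big)+\int_0^tSf\,\dot g^1_j .$$
By \eqref{low}, the first part is $\les\ep|g^0_j|_{E_0}$ in $E_0$, and the second is $\les\ep|g_j^1|_{E_1}$ in $E_1$. If $\Delta_j$ falls on $f$, the term equals
$$\int_0^t\big(f_j^0+(S_j\phi)\Delta_jf|_{t=0}\big)S\dot g+\int_0^tf_j^1S\dot g .$$
The first part is $\les\ep\big(|f_j^0|_{E_0}+|\Delta_jf(0,x)|\big)$ in $E_0$, and the second is $\les\ep|f_j^1|_{E_1}$ in $E_1$. If $\Delta_j$ falls on $\phi$, the term is bounded pointwise by $C\ep^2|\Delta_j\phi|$. The estimate for $\BB_1$ now follows from \eqref{split} and $\norm{f|_{t=0}}_{H^2}\les\ep+\Aa$.

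\medskip
\noindent{\it Estimate for $\BB_2$.} We must bound $\pr_t(\phi\BB_2)=\phi\lambda\int_0^t\lambda^{-1}\dot f\dot g$ in $F^2_1(E_0)$.

Suppose first that $\Delta_j$ falls on one of $m=\phi,\lambda,\lambda^{-1}$. The $E_0$ norm of the term is then $\les\ep|\Delta_jm|_{E_0}M(\norm{\dot g}_{L^\infty_t})$. We have $\norm{m}_{F^2_2(E_0)}\les1$ and $\norm{\dot g}_{L^2_xL^\infty_t}\les\ep$. By the Cauchy-Schwarz inequality in $x$, these terms contribute $O(\ep^2)$.

By symmetry, it remains to treat the case where $\Delta_j$ falls on $f$. With $\pi_j=S(\lambda^{-1})S\dot g$, the term equals
$$S\lambda\,\Big(\pi_jf^0_j-\int_0^t\dot\pi_jf_j^0+\int_0^t\pi_j\dot f^1_j\Big).$$
Its $E_0$ norm is $\les\pi_*|f_j^0|_{E_0}+\ep|f^1_j|_{E_1}$, where
$$\pi_*(x)=\sup_j\norm{\pi_j}_{H^1_t}\les M\big(\norm{\dot g}_{H^1_t}\big)+M\big(\norm{\pr_t(\lambda^{-1})}_{L^2_t}\big)\,M\big(\norm{\dot g}_{L^\infty_t}\big).$$
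Since $\dot g$ is of type $\GG$ and $\lambda^{-1}$ is of type $\CC$, the first function on the right is $O(\ep)$ in $L^2_x$, and each factor of the second is $O(\ep)$ in $L^4_x$. Hence $\norm{\pi_*}_{L^2}\les\ep$. These terms therefore contribute at most a constant times
$$\norm{\pi_*}_{L^2}\seq{f^0_j}_{2,2,E_0}+\ep\seq{f^1_j}_{2,1,E_1}\les\ep(\YY+\ep).\qedhere$$
\end{proof}

\subsection{Proof of Proposition \ref{prop2}}

Let $\kappa_0=\kappa|_{t=0}$. Integrating \eqref{sachs}, we get
$$\tilde p=\kappa_0\int_0^t\lambda+\BB_2(p,\bar p)-\BB_2(q,\bar q)+\BB_1(\bar q,q)-\BB_1(\bar p,p).$$
Since $\pr\lambda$ is of type $\GG$, the function $\int_0^t\lambda$ is bounded in $W^{1,\infty}_x\cap H^2_x$, uniformly in $t$. Since $|\kappa_0|\les\ep$ and $\norm{\kappa_0}_{H^2}\les\ep+\Aa$, the first term times $\phi$ is $O(\ep+\Aa)$ in $F^2_2(E_0)$. By Lemma \ref{lem:B},
\be\label{pY}
\norm{\phi\tilde p}_Y\les\ep\YY+\ep+\Aa .
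\ee

Next, \eqref{CR} gives
$$\pr_z(\phi\tilde q)=\pr_{\bar z}(\phi\tilde p)+\big(\phi\tilde U+\tilde q\,\pr_z\phi-\tilde p\,\pr_{\bar z}\phi\big)+\int_0^t\phi V .$$
The bracket is $O(\ep+\Aa)$ in $F^1_2(E_0)$, and the last term is $O(\ep+\Aa)$ in $F^1_1(E_1)$. We apply the multiplier $(1-S_0)\pr_z^{-1}$, which has order $-1$, and use {\bf (F2)}. The remaining piece $S_0(\phi\tilde q)$ is $O(\ep)$ in $F^2_2(E_0)$. Thus
$$\norm{\phi\tilde q}_Y\les\norm{\phi\tilde p}_Y+\ep+\Aa .$$
Together with \eqref{pY} and the smallness of $\ep$, this proves $\YY\les\ep+\Aa$. Since $\lambda\tilde\kappa=\pr_t\big(\BB_2(p,\bar p)-\BB_2(q,\bar q)\big)$, Lemma \ref{lem:B} also gives $\norm{\phi\lambda\tilde\kappa}_{F^2_1(E_0)}\les\ep+\Aa$.

Consider the class of functions on $[0,1]\times\DD$ such that
$$|f|\les1,\qquad\norm{\pr f}_{L^2_xL^\infty_t}\les\ep,\qquad\norm{\pr^2f}_{L^1_xL^2_t}\les\ep+\Aa .$$
By {\bf (F2)}, {\bf (F3)}, Lemma \ref{lem:frame} and the bound for $\nabb\trc$ in {\bf (K2)}, it contains $p$, $q$, $b$, $\lambda$, $\kappa_0$ and $\lambda\tilde\kappa$. By the chain rule, it contains smooth functions of these. In particular it contains $\gamma_{il}$, $\lambda\gamma^{il}$, $h=(\kappa_0+\tilde\kappa)/J$ and $\trc=2bh$. Finally, $|\nabb^2f-\pr^2f|\les|\pr\gamma||\pr f|$ is $O(\ep^2)$ in $L^1_xL^\infty_t$.\qed

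\section{Second and third order derivatives with respect to $\omega$}\label{sec:omega}

In view of Lemma \ref{lem:init}, Theorem \ref{th3} follows from the next proposition.

\begin{proposition}\label{prop3}
For every $t$ and $u$,
\begin{align*}
\norm{\Pi\po^2\chi}_{L^1(\DD_t)}&\les\ep+\Aa+\norm{\Pi\po^2\chi}_{L^1(\DD_0)},\\
\norm{\po^3N}_{L^1(\DD_t)}&\les1+\Aa+\norm{\Pi\po^2\chi}_{L^1(\DD_0)}+\norm{\po^3N}_{L^1(\DD_0)} .
\end{align*}
\end{proposition}

\begin{proof}
Let $u_{il}$ and $u_{ilm}$ be the second and third derivatives of $u$ in $\omega$. We first relate them to $\chi$ and $N$. Differentiating $\nabla u=-b^{-1}N$ and $\gg(N,N)=1$ in $\omega$, we find, schematically,
\begin{align}
\Pi\po^2N&=-b\nabb\po^2u+b^{-1}\po b\,\po N,\label{N2}\\
\po^3N&=-b\nabb\po^3u+O\big(1+|\po^2b|+|\po^2N|\big).\label{N3}
\end{align}
In particular $\norm{\pr u_{il}}_{L^2(\DD_t)}\les1$, by {\bf (K5)}. Next, we differentiate the identity $\chi(X,Y)=\gg(\dd_{\Pi X}L,\Pi Y)$ twice, using $\po L=\po N$. This gives
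$$|\Pi\po^2\chi-\nabb(\Pi\po^2N)|\les|\dd\po N|+(1+|\po^2N|)(|\dd L|+|\theta|).$$
Together with \eqref{N2}, {\bf (K1)}, {\bf (K2)} and {\bf (K5)}, we obtain
\be\label{chi2}
\norm{\Pi\po^2\chi+b\,\pr^2(\po^2u)}_{L^1(\DD_t)}\les\ep .
\ee

We now derive transport equations. Differentiating the eikonal equation twice in $\omega$ gives $L'u_{il}=\gg(\dd x^i,\dd x^l)$. Since $L(x^i)=0$, this means that
\be\label{u2}
\pr_tu_{il}=\lambda\gamma^{il}.
\ee
By Proposition \ref{prop2},
\be\label{u2est}
\norm{\pr^2u_{il}}_{L^1(\DD_t)}\les\norm{\pr^2u_{il}}_{L^1(\DD_0)}+\ep+\Aa .
\ee
Using \eqref{chi2} at times $0$ and $t$, we get the first estimate of the proposition.

Differentiating once more in $\omega$ gives $L'u_{ilm}=\sum\gg(\dd x^i,\dd u_{lm})$, the sum being over cyclic permutations of $(i,l,m)$. We have $\lb x^i=2Tx^i=2\pr_{\omega_i}(b^{-1})$, and $Lu_{lm}=b\gamma^{lm}$ by \eqref{u2}. Hence
$$\pr_tu_{ilm}=\lambda\sum\Big(\gamma^{ir}\pr_ru_{lm}-b\,\pr_{\omega_i}(b^{-1})\,\gamma^{lm}\Big).$$
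We take one derivative in $x$ and integrate in $t$. The term $\lambda\gamma^{ir}\pr\pr_ru_{lm}$ is controlled by \eqref{u2est} and \eqref{chi2}. All other terms are $O(1)$ in $L^1(\DD_t)$, because $\pr\gamma$, $\pr\lambda$, $\pr b$, $\pr\po b$ and $\pr u_{lm}$ are $O(1)$ in $L^2(\DD_t)$. Therefore
$$\norm{\pr u_{ilm}}_{L^1(\DD_t)}\les\norm{\pr u_{ilm}}_{L^1(\DD_0)}+1+\Aa+\norm{\Pi\po^2\chi}_{L^1(\DD_0)} .$$
Using \eqref{N3} at times $0$ and $t$, and {\bf (K5)}, we get the second estimate.
\end{proof}

\appendix

\section{Estimates on $\Sigma_0$}

\begin{lemma}\label{lem:init}
We have
$$\int_I\Big(\norm{\nabb w}_{L^2(\pou)}+\Aa(u)+\norm{\Pi\po^2\chi}_{L^1(\DD_0)}\Big)^2du\les\ep^2,\qquad\int_I\norm{\po^3N}_{L^1(\DD_0)}^2\,du\les1 .$$
The last constant may depend on the position of $I$ and $\DD$.
\end{lemma}

\begin{proof}
All quantities are taken on $\Sigma_0$. By {\bf (K3)}, {\bf (K6)} and \eqref{trace}, the tensors $k$, $\nabla b$, $\theta$, $\po\theta$ and $\po^2\theta$ are $O(\ep)$ in $L^4(\pou)$. So a product of two of them is $O(\ep^2)$ in $L^2(\pou)$.

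Up to such products, $\nabb w$ and $\nabb\zeta$ are bounded by $|\nabb\nabla b|+|\nabla k|$, in view of \eqref{w} and \eqref{lapse}. The same holds for $\nabb^2h$, since $2h=b^{-1}-1$. Differentiating in $\omega$ the identity
\be\label{gradN}
\nabla N=\theta-N\otimes\nabb\log b,
\ee
we get $\nabb\po N=\Pi\po\theta-\po N\otimes\nabb\log b$. By the formula for $\gamma^{il}$ in {\bf (K1)}, $\pr\gamma$ is $O(\ep)$ in $L^4(\pou)$. Up to products as above, $\pr^2\gamma$ is then bounded by $|\nabla\po\theta|+|\nabb\nabla b|$, and $\pr^2h$ agrees with $\nabb^2h$. Finally, $\chi=\theta-\Pi k$, and $\po N$ and $\po^2N$ are bounded. Hence $|\po^2\chi|\les|\po^2\theta|+|k|$. The first estimate now follows from {\bf (K3)}, {\bf (K6)} and the coarea formula.

For the second estimate, all norms are taken on a fixed compact set. Let $v$ be a third derivative of $u$ in $\omega$, so that $|v|\les1$ by {\bf (K6)}. We differentiate $\nabla u=-b^{-1}N$ three times in $\omega$, and separate the tangential and normal parts:
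\be\label{v}
\po^3N=-b\nabb v+G+\nu N,\qquad\po^3b=b^2Nv+G' .
\ee
Here $G$ is tangent to $\pou$, $|G|+|G'|\les1+|\po^2b|$, and $\nu$ is a sum of terms $-\gg(\po^2N,\po N)$. Thus $G$ and $G'$ are $O(1)$ in $L^2$, and $\nu$ is bounded. Differentiating \eqref{gradN} twice in $\omega$ and using {\bf (K5)} and {\bf (K6)}, we see that $\nabla\po^2N$ is $O(1)$ in $L^2$. Hence so is $\nabla\nu$.

The equation $\trc=1-b$ reads $\mathrm{div}N+k_{NN}=1-b$, with the divergence taken on $\Sigma_0$. We differentiate it three times in $\omega$ and insert \eqref{v}:
$$\mathrm{div}(b\nabb v-G)=b^2Nv+O(|k||\nabb v|)+f,\qquad\norm{f}_{L^1}\les1 .$$
We multiply by $\varphi^2v$, where $\varphi$ is a cutoff function, and integrate by parts on $\Sigma_0$. Since $\nabb v$ and $G$ are tangential, the left-hand side produces only tangential derivatives of $v$. Moreover
$$\int\varphi^2b^2v\,Nv=-\frac12\int v^2\,\mathrm{div}(\varphi^2b^2N)=O(1).$$
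Since $v$ is bounded and $k$ and $G$ are $O(1)$ in $L^2$, we obtain $\norm{\varphi\nabb v}_{L^2}^2\les1+\norm{\varphi\nabb v}_{L^2}$. So $\nabb v$ is $O(1)$ in $L^2$ on compact sets, and so is $\po^3N$ by \eqref{v}. The argument does not depend on the sign conventions for $u$ and $k$, which differ between \cite{I} and \cite{III}.
\end{proof}

\end{document}
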